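\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Itre}{\mathcal{I}_{\mathrm{tree}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Independent Set Counts of Trees, Planar Graphs and Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Linek asked in 1989 whether infinitely many positive integers fail to count the independent sets of a tree. We prove that trees attain at least $N^{4/5-o(1)}$ of the integers up to $N$, improving the exponent $0.1966$ of Chan, Heilman and Panova. We also prove their conjecture that connected planar graphs attain every positive integer. Finally, we locate their phase transition at average degree $2$: graphs of average degree at most $d$ attain $N^{d/2+o(1)}$ integers up to $N$ if $d\le2$, and all but finitely many positive integers if $d>2$.
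\end{abstract}
\maketitle

\section{Introduction}

Write $i(G)$ for the number of independent sets of a graph $G$, the empty set included. Linek~\cite{Lin} proved that $i$ takes every positive integer value on bipartite graphs, and raised the following question.

\begin{problem}[\textbf{Linek's Problem}]\label{prob}
Does $i(T)$ omit infinitely many positive integers as $T$ ranges over all trees?
\end{problem}

Chan, Heilman and Panova~\cite{CHP} recently linked this problem to continued fractions. They proved one theorem for each of three sparse classes of graphs, and to our knowledge these are the best results to date. We strengthen all three:
\begin{itemize}
\item For trees, the lower growth exponent rises from $0.1966$ to $4/5$.
\item For connected planar graphs, ``almost every integer'' becomes ``every integer''.
\item For bounded average degree, we determine the threshold and the exact growth exponent below it.
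\end{itemize}
Problem~\ref{prob} itself remains open.

\subsection{Trees}
Let $\Itre$ be the set of values $i(T)$ of trees $T$.

\begin{theorem}\label{thm:tre}
We have $\ |\Itre\cap\{1,\ldots,N\}|\ \ge\ N^{4/5-o(1)}$.
\end{theorem}

The previous exponent $0.1966$ is \cite[Thm~1.3]{CHP}. It is noted in \cite[\S6.1]{CHP} that Hensley's conjecture would give $1/2$. Theorem~\ref{thm:tre} is unconditional, and uses only caterpillars.

\subsection{Planar graphs}
By \cite[Thm~1.5]{CHP}, connected planar graphs attain a set of density one. We prove the Planar Linek conjecture \cite[Conj.~1.6]{CHP}. As in that paper, the empty graph counts as connected.

\begin{theorem}\label{thm:pla}
\textbf{Every} positive integer $n$ equals $i(G)$ for a connected planar graph $G$ with $O(\log n)$ vertices.
\end{theorem}

This was known to follow from Zaremba's conjecture with partial quotients at most $5$, see \cite[\S6.2]{CHP}. The theorems of Shkredov~\cite{Shk} and Zhang~\cite{Zha} bound the partial quotients only by a large constant, which does not suffice for that argument. Our proof is elementary.

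\subsection{Graphs with bounded average degree}
Let $\cI_d$ be the set of values $i(G)$ of graphs, connected or not, of average degree at most $d$. The proof of \cite[Thm~1.7]{CHP} places the growth exponents of $\cI_d$ between $\frac{d}{20(6-d)}$ and $\frac12+\frac d4$ for $d<2$. It also shows that $\cI_d=\mathbb N$ once $d$ exceeds a constant coming from \cite{Shk}.

\begin{theorem}\label{thm:phase}
The following hold.
\begin{enumerate}
\item If $0<d\le 2$, then $|\cI_d\cap\{1,\ldots,N\}|=N^{d/2+o(1)}$.
\item If $d>2$, then $\cI_d$ contains all but finitely many positive integers. If $d\ge6$, it contains all of them.
\end{enumerate}
\end{theorem}

Part (1) confirms the prediction in \cite[\S6.3]{CHP} that the growth exponent exists. Part (2) proves \cite[Conj.~1.8]{CHP} for every $d$ except the endpoint $d=2$. Both parts rest on the next result, where $f(n)$ is the least number of edges of a connected graph $G$ with $i(G)=n$.

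\begin{theorem}\label{thm:edges}
There are constants $c,C>0$ such that
\[ \log_2n+\frac{c\log n}{\log\log n}\ \le\ f(n)\ \le\ \log_2n+\frac{C\log n}{\log\log n}, \]
where the upper bound holds for all $n\ge3$ and the lower bound on a set of density one.
\end{theorem}

Section~\ref{sec:cat} builds a family of matrices from random caterpillars. Sections~\ref{sec:tre} and~\ref{sec:pla} prove Theorems~\ref{thm:tre} and~\ref{thm:pla}, and Section~\ref{sec:phase} proves Theorems~\ref{thm:phase} and~\ref{thm:edges}. Section~\ref{sec:final} records what is left open.

\section{Caterpillars and continued logarithms}\label{sec:cat}

To a rooted tree attach the vector $(a,b)^{\top}$, where $a$ counts the independent sets containing the root and $b$ counts the others. Put
\[ E=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad D=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad u=\begin{pmatrix}1\\2\end{pmatrix}. \]
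Adding a new root adjacent to the old one multiplies the vector by $E$. Attaching a leaf to the root multiplies it by $D$. A single edge has vector $u$. So for every word $W$ in $E$ and $D$, some caterpillar has exactly $(1,1)Wu$ independent sets.

On the ratio $r(a,b)=a/b$, the letters act by $r\mapsto1/(1+r)$ and $r\mapsto r/2$. These are the steps of Gosper's continued logarithm, whose real and dyadic dynamics were studied by Rotondo, Vall\'ee and Viola~\cite{RVV}. They map $(0,1)$ bijectively onto $(\frac12,1)$ and $(0,\frac12)$. Hence
\begin{equation}\label{eq:free}
\text{distinct words of equal length map $(0,1)$ to disjoint subintervals.}
\end{equation}

Let $L_1,L_2,\ldots$ be independent letters, equal to $D$ with probability $\frac25$ and to $E$ otherwise. Put $W_k=L_k\cdots L_1$. By the Furstenberg--Kesten theorem~\cite{FuK}, $\frac1k\log\|W_k\|$ converges almost surely and in mean to a constant $\lambda_0$.

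\begin{lemma}\label{lem:lyap}
We have $0.5052<\lambda_0<0.51941$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $e^{\lambda_0}$ is at most the spectral radius $0.9+\sqrt{0.61}$ of $\frac25D+\frac35E$. This gives the upper bound.

The ratio of $W_ku$ has the law of $r(L_1\cdots L_ku)$. The latter converges almost surely to a limit $r$, because $D$ halves distances and $E$ does not increase them. The second coordinate of $W_ku$ is comparable to $\|W_k\|$. Following it step by step gives
\[ \lambda_0=\tfrac25\log2+\tfrac35\ell,\qquad \ell=\Ex\log(1+r). \]
Now $r=2^{-j}/(1+r')$, where $j$ is the number of initial letters $D$, and $r'$ is independent of $j$ and distributed as $r$. Keep only $j=0,1$ and use the convexity of $\log(1+e^x)$ to get
\[ \ell\ \ge\ \tfrac35\log(1+e^{-\ell})+\tfrac6{25}\log(1+\tfrac12e^{-\ell}). \]
For $\ell\le0.38$ the right side exceeds $0.383$. So $\ell>0.38$, which gives the lower bound.
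\end{proof}

We next follow the powers of two. Let $M$ be an integer matrix such that $|\det M|$ is a power of two. Write
\[ M=2^{\gamma(M)}M^\circ,\qquad |\det M^\circ|=2^{\nu(M)}, \]
where $M^\circ$ is an integer matrix with an odd entry. If $\nu(M)\ge1$, the columns of $M^\circ$ span a line modulo $2$. We say that $M$ has \emph{class} $\mathsf A$, $\mathsf B$ or $\mathsf C$ if this line is spanned by $(0,1)$, $(1,0)$ or $(1,1)$, respectively. Left multiplication acts as follows.
\begin{itemize}
\item The letter $E$ fixes $\gamma$ and $\nu$, and sends $\mathsf A\to\mathsf C\to\mathsf B\to\mathsf A$.
\item In class $\mathsf B$ or $\mathsf C$, or when $\nu=0$, the letter $D$ fixes $\gamma$, raises $\nu$ by one, and leads to class $\mathsf B$.
\item In class $\mathsf A$, the letter $D$ raises $\gamma$ by one, lowers $\nu$ by one, and leads to class $\mathsf A$, to class $\mathsf C$, or to $\nu=0$.
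\end{itemize}

\begin{lemma}\label{lem:hit}
The probability that $\nu(W_kM)=0$ for some $k\ge0$ is at most $(3/4)^{\nu(M)}$.
\end{lemma}

\begin{proof}
Give a matrix the weight $(3/4)^\nu\omega$, where $\omega=1,\frac67,\frac{27}{35}$ in classes $\mathsf A,\mathsf B,\mathsf C$, and $\omega=1$ if $\nu=0$. We have
\[ \tfrac25\cdot\tfrac43+\tfrac35\cdot\tfrac{27}{35}<1,\qquad
\tfrac25\cdot\tfrac34\cdot\tfrac67+\tfrac35=\tfrac67,\qquad
\tfrac25\cdot\tfrac34\cdot\tfrac67+\tfrac35\cdot\tfrac67=\tfrac{27}{35}. \]
So the weight of $W_kM$, stopped when $\nu=0$, is a nonnegative supermartingale. It starts at or below $(3/4)^{\nu(M)}$ and equals $1$ if it stops.
\end{proof}

\begin{lemma}\label{lem:cost}
With probability tending to one, $0.12125\le\gamma(W_k)/k\le0.1445$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hit}, each visit to $\nu=0$ is the last with probability at least $\frac25\cdot\frac14$. So the expected number of such visits is bounded. Let $k_{\mathsf A},k_{\mathsf B},k_{\mathsf C}$ count the times before $k$ spent in each class. By Chebyshev's inequality, the number of visits to a class that are followed by a given pattern of at most three letters equals the number of visits times the probability of the pattern, up to $o(k)$ in probability. We suppress such errors.

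Let $\kappa$ count the steps from $\mathsf A$ to $\mathsf C$ made by the letter $D$. Balancing entrances and exits for $\mathsf B$ and for $\mathsf A$ gives
\[ k_{\mathsf C}=0.6\,k_{\mathsf B},\qquad \kappa=0.6\,(k_{\mathsf B}-k_{\mathsf A}). \]
The pattern $DED=2\mat0112$ has probability $0.096$. Started in class $\mathsf C$, it ends with a step $\mathsf A\to\mathsf C$. Started in class $\mathsf B$, it ends with a step $\mathsf A\to\mathsf A$. Therefore
\[ \kappa\ge0.096\,k_{\mathsf C},\qquad 0.4\,k_{\mathsf A}-\kappa\ge0.096\,k_{\mathsf B}. \]
It follows that $0.696\,k_{\mathsf B}\le k_{\mathsf A}\le0.904\,k_{\mathsf B}$. Since $k=k_{\mathsf A}+1.6\,k_{\mathsf B}$ and $\gamma(W_k)=0.4\,k_{\mathsf A}$, the ratio $\gamma(W_k)/k$ lies between $0.121254\ldots-o(1)$ and $0.144408\ldots+o(1)$.
\end{proof}

From now on let $h=0.673$ and $\sigma=0.415<\log_2(4/3)$.

\begin{prop}\label{prop:blocks}
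For every large $k$ there are a set $\Omega$ of integer matrices and powers of two $g,\Delta,R$, with $2\le\Delta<R$, that satisfy the following.
\begin{enumerate}
\item[(a)] The matrices $gM$, for $M\in\Omega$, are words of one common length with leftmost letter $E$.
\item[(b)] Each $M\in\Omega$ has entries in $[R,8R]$ and determinant $\pm\Delta$, and $M\equiv\mat1000\pmod2$.
\item[(c)] For any lattice, the proportion of $M\in\Omega$ for which $M\Z^2$ is that lattice is at most $k^{O(1)}\Delta^{-\sigma}$.
\item[(d)] We have $|\Omega|\ge e^{hk}$, $gR=e^{\lambda k}$ and $R=e^{\mu k}$, where
\[ 0.505\le\lambda\le0.5195,\qquad \tfrac45\lambda\le\mu\le0.4355. \]
\end{enumerate}
\end{prop}

\begin{proof}
With probability tending to one, $W=W_k$ has $(\frac25+o(1))k$ letters $D$, has norm $e^{(\lambda_0+o(1))k}$, and obeys Lemma~\ref{lem:cost}. The number of letters $D$ is $\nu(W)+2\gamma(W)$, so $0.1k\le\nu(W)\le0.2k$.

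Modulo $2$, the matrix $W^\circ$ has rank one and $E$ permutes the three nonzero vectors cyclically. So there are $s,s'\in\{2,3,4\}$ with $M=E^sW^\circ E^{s'}\equiv\mat1000\pmod 2$. As $E^2=\mat1112$, the entries of $M$ are within a factor $4$ of each other.

Sort these words by the number of letters $D$, by $g=2^{\gamma(W)}$, by $(s,s')$, and by the largest power of two $R$ not exceeding the least entry of $M$. Some part has probability at least $k^{-O(1)}$. Let $\Omega$ consist of its matrices $M$, which are distinct by \eqref{eq:free}. Then (a) and (b) hold. The words in this part all have the same probability $e^{-(H+o(1))k}$, where $H=0.67301\ldots$ is the entropy of $(\frac25,\frac35)$. Also $0.084\le\frac1k\log g\le0.101$. With Lemma~\ref{lem:lyap}, this gives (d).

For (c), fix a word $V$ in the part and let $J=\mat01{-1}0$. If $W^\circ\Z^2=V^\circ\Z^2$, then $W^\circ=V^\circ U$ with $U$ unimodular. So $W^\top JV^\circ$ is a scalar multiple of $U^\top J$, and $\nu(W^\top JV^\circ)=0$. Since $E$ and $D$ are symmetric, $W_k^\top$ has the law of $W_k$. By Lemma~\ref{lem:hit} the event has probability at most $\Delta^{-\sigma}$. Now divide by the probability of the part.
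\end{proof}

\section{Trees and the proof of Theorem~\ref{thm:tre}}\label{sec:tre}

We bound the probability that two random caterpillars have the same number of independent sets. The method is the circle method of Bourgain and Kontorovich~\cite{BK}, in the elementary mean-square form due to Frolenkov and Kan~\cite{FrK,Kan}. Those papers treat unimodular matrices. Ours are singular modulo $2$, and Proposition~\ref{prop:blocks}(c) compensates for this.

Fix a large $k$, take $\Omega$ from Proposition~\ref{prop:blocks}, and put $\delta=h/\mu$. Then $|\Omega|\ge R^\delta$ and $2\sigma<\delta<2$. Let $M_1,\ldots,M_m$ be independent uniform elements of $\Omega$. We write $A\lesssim B$ if $A\le k^{Cm}B$ for an absolute constant $C$ and all $m$ large in terms of $k$. In particular, this notation absorbs bounded powers of $R$.

The vector $M_1\cdots M_su$ has entries in $[R^s,2(16R)^s]$. It is primitive, since it is $(1,0)^\top$ modulo $2$ and the $M_j$ are invertible modulo odd primes. By \eqref{eq:free}, distinct sequences of length $s$ give vectors with distinct ratios.

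\begin{lemma}\label{lem:spread}
Let $w=M_1\cdots M_su$ with $s\le m$, and let $z$ be a possible value of $w$. Let $K\ge1$ and $q=Pq_0$, where $P$ is a power of two and $q_0$ is odd. Then
\[ \Pr\big(\,|r(w)-r(z)|\le1/K\ \text{ and }\ q\mid\det(z,w)\,\big)\ \lesssim\ R^{-\delta s}+(Kq_0)^{-\delta/2}P^{-\sigma}. \]
\end{lemma}

\begin{proof}
Call a sequence \emph{good} if the event holds. Since $z$ is primitive, the vectors $w,w'$ of two good sequences satisfy $q\mid\det(w,w')$.

\emph{The first factors.} Let $s_1\le s$ be maximal with $(R^2/\Delta)^{s_1}\le K$. The ratio $r(w)$ lies in the image of $(0,1)$ under $M_1\cdots M_{s_1}$. These images are disjoint and have length $\gtrsim(\Delta/R^2)^{s_1}\ge1/K$. So good sequences have $\lesssim1$ choices for their first $s_1$ factors.

\emph{The last factors.} Put $q(j)=q/\gcd(q,\Delta^{s-j})$, which is nondecreasing in $j$. Let $s_3\le s$ be maximal with $4(16R)^{2s_3}\le q(s_3)$, or let $s_3=0$ if there is no such index. Suppose that two good sequences share their first $s-s_3$ factors. The determinant of their vectors $M_{s-s_3+1}\cdots M_su$ is divisible by $q(s_3)$ and smaller in absolute value, so it vanishes. Hence the sequences coincide.

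If $s_1+s_3\ge s$, the probability is therefore $\lesssim R^{-\delta s}$. Otherwise, maximality gives
\[ K\Delta^{s_1}\lesssim R^{2s_1},\qquad q(s_3)\lesssim R^{2s_3}. \]

\emph{The middle factors.} Let $s_2\le s-s_3$ be maximal with $\Delta^{s_2}\mid P$, and let $s_1<j\le s_2$. Suppose that two good sequences share their first $j-1$ factors, and let $y,y'$ be their vectors $M_j\cdots M_su$. Then $\Delta\mid\det(y,y')$. The lattice $M_j\Z^2$ has index $\Delta$ and contains the primitive vector $y$, and likewise for $M_j'$ and $y'$. Thus
\[ M_j\Z^2=\Z y+\Delta\Z^2=\Z y'+\Delta\Z^2=M_j'\Z^2. \]
By Proposition~\ref{prop:blocks}(c), at most a proportion $k^{O(1)}\Delta^{-\sigma}$ of the choices of $M_j$ can occur.

Combining the three counts and using $\sigma\le\delta/2$, we find that the probability is
\[ \lesssim R^{-\delta s_1}\Delta^{-\sigma(s_2-s_1)}R^{-\delta s_3}\lesssim K^{-\delta/2}\Delta^{-\sigma s_2}q(s_3)^{-\delta/2}. \]
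This also holds when $s_2<s_1$. The lemma follows because $\Delta^{s_2}q(s_3)/q_0\ge P/\Delta$.
\end{proof}

Write $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$, and let $\|\cdot\|$ now denote the sup-distance to the nearest integer point. Put
\[ N=R^m,\qquad \xi=(1,1)M_1\cdots M_mu,\qquad S(\theta)=\Ex\,\mathbf e(\theta\xi). \]
Let $K,P,Q\ge1$ be powers of two with $T=KPQ\le2\sqrt N$. Let $Z(K,P,Q)$ be the set of $\theta\in\mathbb R/\Z$ of the form
\[ \theta=\frac aq+\beta,\qquad \gcd(a,q)=1,\qquad q=Pq_0,\qquad K\le1+N|\beta|<2K, \]
with $q_0\in[Q,2Q)$ odd. By Dirichlet's approximation theorem, these $O(\log^3N)$ sets cover $\mathbb R/\Z$.

\begin{lemma}\label{lem:arcs}
For $Z=Z(K,P,Q)$ and $X_0=\min(TQ,\sqrt{NT})$, we have
\[ \int_Z|S(\theta)|^2\,d\theta\ \lesssim\ N^{-1}X_0^{2-\delta}(KQ)^{-\delta/2}P^{-\sigma}. \]
\end{lemma}

\begin{proof}
Let $X=R^l$ be the least power of $R$ that is at least $k^mX_0$. Since $X_0\le2N^{3/4}$ and $k$ is large, $1\le l<m$. Put $Y=N/X$ and $F=2\cdot16^m$. Then $\xi=\langle v,w\rangle$ for the independent vectors
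\[ v^\top=(1,1)M_1\cdots M_l,\qquad w=M_{l+1}\cdots M_mu. \]
The entries of $v$ lie in $[0,FX]$, and those of $w$ lie in $[Y,FY]$. As $E(1,1)^\top=u$, applying \eqref{eq:free} to reversed words shows that $v$ is uniform on $|\Omega|^l\ge X^\delta$ vectors.

Choose $\psi\ge0$ on $\Z^2$, with $\psi\ge1$ on $[0,FX]^2$, such that $\sum_v\psi(v)\mathbf e(\langle v,\alpha\rangle)$ is $O(F^2X^2)$ and vanishes for $\|\alpha\|>1/X$. By Poisson summation, a product of two rescaled copies of $(\sin x/x)^2$ will do. Let $I=\int_Z|S|^2$. Then $I=\Ex_vG(v)$, where
\[ G(v)=\Ex_w\int_Z\overline{S(\theta)}\,\mathbf e(\theta\langle v,w\rangle)\,d\theta. \]
With $w'$ an independent copy of $w$, the Cauchy--Schwarz inequality gives
\[ I^2\le X^{-\delta}\sum_v\psi(v)|G(v)|^2\lesssim X^{2-\delta}\iint_{Z^2}|S(\theta)S(\theta')|\,\Pr\Big(\|\theta w-\theta'w'\|\le\frac1X\Big)\,d\theta\,d\theta'. \]
Using $2|S(\theta)S(\theta')|\le|S(\theta)|^2+|S(\theta')|^2$ and symmetry, we obtain
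\begin{equation}\label{eq:schur}
I\ \lesssim\ X^{2-\delta}\sup_{\theta\in Z,\,w}\Ex_{w'}\operatorname{meas}(\Theta),\qquad
\Theta=\{\theta'\in Z:\|\theta w-\theta'w'\|\le1/X\}.
\end{equation}

Fix $\theta=a/q+\beta$ and $w,w'$ with $\Theta$ nonempty, and put $d=\det(w,w')$. We claim that
\begin{equation}\label{eq:claim}
\operatorname{meas}(\Theta)\le4/N,\qquad q\mid d,\qquad |\beta d|\le2FY/X.
\end{equation}

\textbf{Case $X_0=TQ$.} For $\theta'=a'/q'+\beta'\in\Theta$, we have
\[ \Big\|\frac{aw}q-\frac{a'w'}{q'}\Big\|\le\frac{5FK}X<\frac1{4PQ^2}. \]
This vector has a common denominator less than $4PQ^2$, so it is integral. As $w$ and $w'$ are primitive, it follows that $q'=q$, that $q\mid d$, and that $a'$ is determined modulo $q$. The coordinates of $\beta w-\beta'w'$ are less than $\frac12$ in size, hence at most $1/X$. This confines $\beta'$ to an interval of length $2/N$. Taking the determinant with $w'$ gives the bound on $|\beta d|$.

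\textbf{Case $X_0=\sqrt{NT}$.} Here $X/Y\ge k^{2m}T$. Taking the determinant of $\theta w-\theta'w'$ with $w'$ gives $\|\theta d\|\le2FY/X$. Also $|\beta d|\le2KF^2Y/X$. The sum of these bounds is less than $1/(2q)$. Hence $q\mid d$ and $|\beta d|=\|\theta d\|$. If two elements of $\Theta$ differ by $\tau$, then $\tau w'$ is within $2/X$ of some $z\in\Z^2$. Then $|\det(z,w')|\le4FY/X<1$, so $z\in\Z w'$ and $\|\tau\|\le2/N$. This proves \eqref{eq:claim}.

If $K\ge2$, then $|\beta|\ge K/(2N)$, and \eqref{eq:claim} gives $|r(w)-r(w')|\le|d|/Y^2\le4F/K$. For $K=1$ the bound $|r(w)-r(w')|\le 4F/K$ is trivial. Apply Lemma~\ref{lem:spread} to $w'$, with $\max(1,K/(4F))$ in place of $K$. Its first term $Y^{-\delta}$ is absorbed by the second, since $Y\gtrsim\sqrt{N/T}\ge\sqrt T/2$. Substituting into \eqref{eq:schur} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tre}]
Write $KP=N^y$ and $Q=N^z$ in Lemma~\ref{lem:arcs}, and use $\sigma\le\delta/2$. Summing over the sets $Z$ gives
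\[ \sum_n\Pr(\xi=n)^2=\int_0^1|S|^2\ \lesssim\ N^{-1+\max\Phi}, \]
where
\[ \Phi(y,z)=(2-\delta)\min\Big(y+2z,\frac{1+y+z}2\Big)-\sigma y-\frac{\delta z}2 \]
and the maximum is over $y,z\ge0$ with $y+z\le\frac12$. The function $\Phi$ is affine on each side of the line $y+3z=1$. So its maximum is attained at one of the five points below, where we use $\delta\mu=h$ and $0.404\le\mu\le0.4355$.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(y,z)&(0,0)&(0,\frac13)&(0,\frac12)&(\frac14,\frac14)&(\frac12,0)\\ \hline
\mu(1-\Phi)&\mu&\frac{5h}6-\frac\mu3&h-\frac\mu2&\frac{7h}8-\frac{(2-\sigma)\mu}4&\frac{h+\sigma\mu}2\\
\text{at least}&\frac45\lambda&0.4156&0.455&0.416&0.420
\end{array} \]
Since $\frac45\lambda\le0.4156$, every entry is at least $\frac45\lambda$. By Cauchy--Schwarz, $\xi$ takes $\gtrsim(gR)^{4m/5}$ distinct values. For each of them, $g^m\xi$ lies in $\Itre$ and is at most $4(16gR)^m$.

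Consecutive values of this last bound have a ratio independent of $m$. Letting $m\to\infty$, we get
\[ \liminf_{x\to\infty}\frac{\log|\Itre\cap[1,x]|}{\log x}\ \ge\ \frac45-O\Big(\frac{\log k}k\Big). \]
Now let $k\to\infty$.
\end{proof}

\section{Planar graphs and proof of Theorem~\ref{thm:pla}}\label{sec:pla}

As in \cite{CHP}, we let gadgets act linearly on a pair $(a,b)$. We allow the root to be an edge, and we keep $|a-b|=1$ throughout. The pair is then described by one integer, on which the gadgets act by affine maps.

We use two standard facts. Gluing planar graphs along a vertex or an edge preserves planarity. The join of $K_2$ with a path is planar. To \emph{double} a vertex means to replace it by two adjacent vertices, each joined to all its neighbours. Doubling a vertex of degree at most $2$ preserves planarity.

A \emph{rooted graph} is a connected planar graph with a distinguished clique of size $1$ or $2$. We also allow the empty graph, with empty root. Let $a$ count the independent sets that meet the root, and $b$ those that avoid it. The rooted graph \emph{realizes} the nonzero integer $t$ if
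\[ (a,b)=(|t-1|,|t|). \]

A \emph{gadget} is a connected graph $\Gamma$ with an edge $uv$ and a third vertex $r$, such that $\Gamma-r$ is connected and doubling $r$ gives a planar graph. Its \emph{matrix} has as first column the pair $(a,b)$ of $\Gamma-r-N(r)$, and as second column the pair $(a,b)$ of $\Gamma-r$. In both, the root is whatever remains of $\{u,v\}$.

\begin{lemma}\label{lem:sub}
Suppose that a gadget has matrix $\mat{y+\eta}{z-\eta}yz$, with $\eta=\pm1$. If $t$ is realized, then so is $t'=\eta\big((y+z)t-y\big)$.
\end{lemma}

\begin{proof}
Let $G$ realize $t$. Take the disjoint union of $G$ and $\Gamma-r$, join every root vertex of $G$ to all of $N(r)$, and make $\{u,v\}$ the root. The result is connected and planar. Splitting its independent sets according to whether they meet the old root shows that its pair is the matrix times $(a,b)^\top$. With $\varepsilon$ the sign of $t$, we have $(a,b)=\varepsilon(t-1,t)$. So the new pair is $\varepsilon\eta\,(t'-1,t')$.
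\end{proof}

We need the nine gadgets in the following table. The vertices other than $u,v,r$ are named by digits.
\[ \renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|c|c}
\text{edges of $\Gamma-r$ besides $uv$}&N(r)&\text{matrix}&t'\\ \hline
\text{none}&u,v&\mat0211&1-2t\\
u1&v,u,1&\mat0312&1-3t\\
u1,u2&v,1&\mat1524&2-6t\\ \hline
u1,v2,23&1,u,v,2,3&\mat0716&1-7t\\
u1,v1,12,23&v,2,3&\mat1625&2-7t\\
u1,v2,v3,12,13,23&v,3&\mat2534&3-7t\\
u1,v1,v2,v3,12,13,23,14,24,45&v,4,5&\mat3{11}4{10}&4-14t\\
u2,u3,v1,v3,12,23&2,3&\mat3425&7t-2\\
u3,v2,v3,12&1,2,3&\mat2516&7t-1
\end{array} \]
The matrices are direct counts. For planarity, let $\pi$ be the path through $N(r)$ in the listed order. In each row, $(\Gamma-r)\cup\pi$ is planar and no two edges of $\pi$ lie in the same block. Gluing these blocks to the join of $K_2$ and $\pi$ gives a planar graph that contains $\Gamma$ with $r$ doubled.

These maps miss the multiples of $42$. To reach those, we construct an infinite family of gadgets.

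Let $H_0$ be a single vertex $p_0$. We regard a second vertex $q_0$ as absent: it lies in no independent set, and edges to it are omitted. Form $H_{j+1}$ from $H_j$ by adding a triangle $p_{j+1}q_{j+1}s_{j+1}$ and the edges
\[ p_jp_{j+1},\qquad q_jq_{j+1},\qquad p_js_{j+1},\qquad q_js_{j+1}. \]
This glues a wheel along $p_jq_j$, so $H_j$ is connected and planar. Let $(x,y,z)$ count the independent sets of $H_j$ that contain $p_j$, contain $q_j$, or contain neither. The triple starts at $(1,0,1)$, and one step sends it to $(y+z,\,x+z,\,x+y+2z)$. By induction,
\begin{equation}\label{eq:twins}
x+y=z=3^j,\qquad |x-y|=1.
\end{equation}
In particular $i(H_j)=2\cdot3^j$. Note also that $p_0$ has degree at most $2$.

\begin{lemma}\label{lem:family}
For each $j\ge0$ and each $\eta=\pm1$, some gadget with $O(j+1)$ vertices acts by
\[ t'=21\,\eta\,3^j\,(3t-1). \]
\end{lemma}

\begin{proof}
Put $X=3^j$. By \eqref{eq:twins}, we can rename $p_j,q_j$ as $p,q$, in one of the two orders, so that they lie in $x=(X-\eta)/2$ and $y=(X+\eta)/2$ independent sets of $H_j$, respectively. Add vertices $u,v,1,2,3$ and the edges
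\[ uv,\ pv,\ qu,\ q1,\ q2,\ v1,\ v2,\ p2,\ p3,\ 12,\ 23. \]
The piece glued along $pq$ is planar. Indeed, $q,v,1,2$ span a $K_4$ whose edge $qv$ is subdivided by $u$, the vertex $p$ fits in the face $q\,u\,v\,2$, and $3$ is attached along the edge $p2$. The numbers of independent sets that contain $u$, contain $v$, or contain neither are now
\[ 2x+5X=6X-\eta,\qquad 2y+2X=3X+\eta,\qquad 2x+2y+5X=7X. \]

Next add vertices $4,5,6,7,r$ and the edges
\[ 45,\ 46,\ 47,\ 56,\ 57,\ r6,\ r7,\ u5,\ v6. \]
The piece glued along $uv$ is a $K_4$ on $4,5,6,7$, with $67$ subdivided by $r$ and a path $5\,u\,v\,6$ parallel to the edge $56$. It is planar and $r$ has degree $2$, so we have a gadget.

The three kinds of independent sets have $2,3,3$ extensions to $\{4,5\}$, and $5,4,6$ extensions to $\{4,5,6,7\}$. Hence the matrix is
\[ \begin{pmatrix}2(6X-\eta)+3(3X+\eta)&5(6X-\eta)+4(3X+\eta)\\3\cdot7X&6\cdot7X\end{pmatrix}
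=\begin{pmatrix}21X+\eta&42X-\eta\\21X&42X\end{pmatrix}. \]
Apply Lemma~\ref{lem:sub}.
\end{proof}

\begin{prop}\label{prop:all}
Every nonzero integer $t'$ is realized by a rooted graph with $O(\log(2|t'|))$ vertices.
\end{prop}

\begin{proof}
The empty graph realizes $1$. The graph $K_2$ realizes $2$ or $-1$, according as its root has one or two vertices. For any other $t'$, choose a gadget as follows.
\begin{itemize}
\item If $t'$ is odd, use $1-2t$.
\item If $t'$ is even and $3\nmid t'$, use $1-3t$ or $2-6t$.
\item If $6\mid t'$ and $7\nmid t'$, use one of the last six rows of the table. They cover the even integers congruent to $1,\ldots,6$ modulo $7$, in this order.
\item If $42\mid t'$, write $t'=21\eta\,3^jn_0$ with $3\nmid n_0$, choosing $\eta$ so that $n_0\equiv-1\pmod3$. Use Lemma~\ref{lem:family}.
\end{itemize}
In each case the preimage $t$ is an integer with $0<|t|\le\frac23|t'|$. In the last case, $t\ne0$ because $n_0$ is even, and moreover $|t|\le3^{-j-1}|t'|$. Each step thus adds $O(\log|t'/t|)$ vertices, and induction completes the proof.
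\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pla}]
If $n$ is odd, a graph realizing $t=(n+1)/2$ has $a+b=n$ independent sets.

If $n$ is even, write $n=2\cdot3^jn_0$ with $3\nmid n_0$. If $n_0=1$, take $H_j$. Otherwise $n_0=|3t-1|$ for some $t\ne0$. Take a graph realizing $t$ and add a vertex $s$ adjacent to its root. The resulting graph $G$ has $a+2b=n_0$ independent sets. So the disjoint union of $G$ and $H_j$ has $n$.

To connect it, add the edge $sp_0$ and a new vertex $s'$ adjacent to $s$, to $p_0$, and to all their neighbours. We lose the independent sets that contain both $s$ and $p_0$. We gain those that contain $s'$, and these are equally many. The new graph arises by doubling $s$ in $G$, doubling $p_0$ in $H_j$, and gluing the two graphs to the triangle $ss'p_0$ along its edges $ss'$ and $s'p_0$. Both doubled vertices have degree at most $2$, so it is planar.
\end{proof}

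\section{Graphs with bounded average degree and proofs of Theorems~\ref{thm:phase} and~\ref{thm:edges}}\label{sec:phase}

\subsection{Proof of the upper bound in Theorem~\ref{thm:edges}}
We use stars to supply powers of two, and we fix the binary digits of $i(G)$ from the lowest up. Each correcting edge settles a whole block of digits, as in Brauer's method for addition chains~\cite{Bra}. For related constructions, see Chandran, Gajjala and Meel~\cite{CGM} on formulas with a prescribed number of solutions, and Kov\'acs and Nagy~\cite{KN} on the number of values of $i(G)$ for graphs of a given order.

Let $n$ be large. Put $L=\lfloor\log_2n\rfloor$ and $\Lambda=L-\lceil L^{1/3}\rceil$. Define $m$ by $2^{m-1}\le\Lambda<2^m$, and put $\kappa=\lfloor m/50\rfloor$.

\emph{The initial graph.} A \emph{switch of weight $w$} is a vertex with $w$ pendant leaves. Take $m$ \emph{main} switches, of weights
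\[ 1,\ 2,\ 4,\ \ldots,\ 2^{m-2},\ \Lambda-2^{m-1}+1. \]
They have $\Lambda$ leaves in all, and every integer in $[0,\Lambda]$ is the total weight of a set of them. Partition them into sets $\mathcal A,\mathcal B,\mathcal C$ with $|\mathcal B|=|\mathcal C|=\lfloor0.3m\rfloor$. Then add the following.
\begin{itemize}
\item A \emph{row clique} with vertices $x_A$, for $A\subseteq\mathcal A$. Join $x_A$ to the switches in $A$.
\item For each $C\subseteq\mathcal C$ and each odd $t\in[1,2^\kappa)$, a new switch of weight $\kappa$ and a \emph{column clique}. The clique has vertices $y_{B,C,t}$, for $B\subseteq\mathcal B$, and $t-1$ \emph{dummy} vertices. Join $y_{B,C,t}$ to the new switch and to the switches in $B\cup C$.
\end{itemize}
There are $O(L^{0.32})$ column cliques, each of size $O(L^{0.3})$. The row clique has size $O(L^{0.4})$.

An independent set $J$ of clique vertices extends to the star of a switch of weight $w$ in $2^w$ ways if the switch has a neighbour in $J$. Otherwise it extends in $2^w+1$ ways, an odd number. In particular, each vertex $y_{B,C,t}$ in $J$ contributes its own factor $2^\kappa$.

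\emph{The lowest digits.} It follows that the number of independent sets avoiding the row clique is odd: the sets $J$ made of dummies are odd in number and have odd contributions, and all other contributions are even. Adding to the row clique a vertex with no other neighbours increases $i(G)$ by this number. After fewer than $2^\kappa$ such additions, we have $i(G)\equiv n\pmod{2^\kappa}$.

\emph{The middle digits.} We now add edges of the form $x_Ay_{B,C,t}$. Suppose that $i(G)-n$ is an odd multiple of $2^{p+\kappa}$, with $0\le p\le\Lambda$. Choose $A,B,C$ of total weight $p$. For each $t$, adding the edge $x_Ay_{B,C,t}$ would lower $i(G)$ by the number $N_t$ of independent sets that contain both its ends.

The sets with a second vertex $y_{B',C',t'}$ contribute a multiple of $2^{p+2\kappa}$ to $N_t$. In the remaining sets, every other column clique $(C',t')$ contributes a dummy or nothing, which gives $t'$ choices. The odd factors from the switches do not depend on $t$. Hence
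\[ N_t\equiv2^{p+\kappa}\,U/t\pmod{2^{p+2\kappa}}, \]
where $U$ is an odd multiple of $t$ that does not depend on $t$. As $t$ varies, $U/t$ runs through all odd residues modulo $2^\kappa$. So for some $t$, the new edge makes $i(G)\equiv n\pmod{2^{p+2\kappa}}$.

Repeat this step while it applies. Each step raises $p$ by at least $\kappa$, so no triple $(A,B,C)$ is used twice. After at most $\Lambda/\kappa+1$ steps, we have $i(G)\equiv n\pmod{2^\Lambda}$.

\emph{The highest digits.} Let the \emph{core} consist of all vertices except the $\Lambda$ leaves of the main switches. It has $O(L^{0.62})$ vertices. It is covered by $O(L^{0.32})$ cliques and $O(L^{0.32}\log L)$ further vertices, so
\[ i(G)\le2^{\Lambda+O(L^{0.32}\log L)}<n. \]
Thus $n-i(G)=2^\Lambda n_1$, with $1\le n_1\le2^{L^{1/3}+2}$. By Theorem~\ref{thm:pla}, there is a nonempty planar graph $H$ with $O(L^{1/3})$ vertices and $i(H)=n_1+1$. Add $H$, and join each of its vertices to the whole core. This creates exactly $2^\Lambda n_1$ new independent sets. So the result is connected and has $n$ independent sets.

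\emph{The edges.} There are $\Lambda$ edges to the leaves of main switches, and $O(L/\log L)$ correcting edges. The cliques and the other edges at switches number $O(L^{0.92})$. The edges meeting $H$ number $O(L^{0.62+1/3})$. The total is at most $L+O(L/\log L)$, as required. Theorem~\ref{thm:pla} covers the finitely many remaining $n$. \qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:edges}}
Let $1\le k\le\log N$. Suppose that $G=(V,E)$ is connected, with $i(G)=n\le N$ and $|E|\le\log_2n+k$. Then $\log_2n\le|V|\le\log_2n+k+1$, and $|E|-|V|\le k$.

A maximal matching with $s$ edges gives $n\le2^{|V|}(3/4)^s$, so $s=O(k)$. Its vertex set $S$ meets every edge, so $|E|\ge\sum_{v\notin S}\deg v$. Hence at most $k+|S|$ vertices outside $S$ have degree $2$ or more. Deleting the leaves outside $S$ does not change $|E|-|V|$, and so leaves a graph with $O(k)$ vertices and $O(k)$ edges.

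That graph and the number of leaves deleted at each vertex determine $G$. So there are at most $(\log N)^{O(k)}$ possible values of $n$. For $k=\lceil c\log N/\log\log N\rceil$ with $c$ small, this is at most $\sqrt N$. \qed

\subsection{Proof of Theorem~\ref{thm:phase}}
A graph with $n$ independent sets has at least $\log_2n$ vertices. So the graphs of Theorem~\ref{thm:edges} have average degree at most $2+O(1/\log\log n)$. The graphs of Theorem~\ref{thm:pla} have average degree less than $6$. This proves (2).

Now let $0<d\le2$ and $0<\varepsilon<d/2$, and put $M=N^{d/2-\varepsilon}$. For each $n\in(M/2,M]$, take the graph of Theorem~\ref{thm:edges} and add $j=\lfloor\log_2(N/M)\rfloor$ isolated vertices. The result has at least $\log_2N-2$ vertices and at most $(d/2-\varepsilon+o(1))\log_2N$ edges. So for large $N$, all the numbers $2^jn\le N$ lie in $\cI_d$. This is the lower bound in (1).

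For the upper bound, we sharpen the component count of \cite[\S5.2]{CHP}. Let $n=i(G)$, where $G=(V,E)$ has average degree at most $d$. Then $G$ has at least $|V|-|E|\ge(1-d/2)\log_2n$ components. So $\Omega(n)\ge(1-d/2)\log_2n$, where $\Omega(n)$ now denotes the number of prime factors with multiplicity. Given $s>d/2$, choose $z\in(1,2)$ such that $s'=s+(1-d/2)\log_2z>1$. Then
\[ \sum_{n\in\cI_d}n^{-s}\ \le\ \sum_{n\ge1}z^{\Omega(n)}n^{-s'}\ =\ \prod_{p\text{ prime}}\big(1-zp^{-s'}\big)^{-1}\ <\ \infty. \]
Hence $|\cI_d\cap\{1,\ldots,N\}|=O(N^s)$. \qed

\section{Final remarks}\label{sec:final}

\subsection{Future direction on trees}
We have not proved that $\Itre$ has positive density \cite[Conj.~1.4]{CHP}, or even that its growth exponent is $1$. The counts used in Section~\ref{sec:tre} are all divisible by $g^m$, which is a fixed positive power of their size. So no refinement of Lemma~\ref{lem:arcs} can give exponent $1$ for this family. One would need a large family of trees whose counts have almost no common factor.

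\subsection{Future direction on planar graphs}
The gadgets of Section~\ref{sec:pla} create copies of $K_4$. It would be interesting to know whether series-parallel or outerplanar graphs already attain all large integers.

\subsection{Future direction on graphs with bounded average degree}
At $d=2$, Theorem~\ref{thm:phase} gives growth exponent $1$, but it does not show that $\cI_2$ is cofinite. A graph with a prime number of independent sets is connected, so at $d=2$ it has at most one cycle. For primes, the remaining case of \cite[Conj.~1.8]{CHP} is therefore close to Problem~\ref{prob}.

\end{document}
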